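# Characteristic hypersurfaces and aspherical splittings of manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sullivan's characteristic variety theorem recognizes homeomorphisms of simply connected manifolds by splitting along a family of singular submanifolds. For other fundamental groups, splitting has mostly given necessary conditions, such as the iterated Browder–Livesay invariants. We prove that one hypersurface always gives a complete condition. Every closed topological manifold $X$ of dimension $n\ge 6$ contains a two-sided hypersurface $Y$ such that a simple homotopy equivalence to $X$ is homotopic to a homeomorphism if and only if it splits along $Y$. If $X$ is smooth or PL, we can choose $Y$ so that both sides are aspherical and homotopy equivalent to complexes of dimension at most $n/2$. This extends Heegaard splittings to all dimensions $n\ge6$. As an application, for a finite group with any orientation character, a single splitting obstruction decides which elements of the simple Wall groups are realized by normal maps of closed manifolds.

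## 1. Introduction

Let $X^n$ be a closed connected topological manifold, $n\ge6$, with fundamental group $\pi$ and orientation character $w$. All groups carry orientation characters, which twist homology and duality in the usual way, and $L_*$ means $L^s_*$. We write $\mathbb L$ for the periodic quadratic $L$-spectrum of $\mathbb Z$ and $\mathbf L_\bullet$ for its 1-connective cover.

Two basic problems of surgery theory are to recognize the homotopy equivalences $M\to X$ that are homotopic to homeomorphisms, and to recognize the elements of $L_*(\pi)$ that are obstructions of normal maps of closed manifolds. Both can be approached by splitting along submanifolds. Let $Y\subset X$ be a locally flat hypersurface, and let $F$ be its square of fundamental groups. The splitting obstruction groups $LS_*(F)$ and the surgery obstruction groups $LP_*(F)$ of the pair fit into a commutative diagram with exact rows ([21, §11], [15, §7.2]):

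$$
\begin{array}{ccccccc}
\cdots\to\mathcal S_{m+1}(X)&\to&H_m(X;\mathbf L_\bullet)&\xrightarrow{\sigma}&L_m(\pi)&\to&\mathcal S_m(X)\to\cdots\\
\downarrow\theta&&\downarrow\sigma_1&&\|&&\downarrow\theta\\
\cdots\to LS_{m-1}(F)&\to&LP_{m-1}(F)&\xrightarrow{s}&L_m(\pi)&\xrightarrow{\partial}&LS_{m-2}(F)\to\cdots
\end{array}\tag{1.1}
$$

Here $\mathcal S_{n+1}(X)$ is the structure set of $X$, and $\theta$ is the obstruction to splitting along $Y$. The maps $\sigma$ and $\sigma_1$ factor through $H_m(X;\mathbb L)$, and we keep their names.

If $Y$ is one-sided and $\pi_1Y\cong\pi$, then $\partial$ is the Browder–Livesay invariant. Cappell and Shaneson [3], Hambleton [5] and Kharshiladze [12] used it and its iterates to show that certain elements are not realized by closed manifolds. Hambleton and Kharshiladze [6] arranged the iterates in a spectral sequence. Jimenez, Muranov and Repovš [10] interpreted its terms by surgery on filtered manifolds, and their Theorem 4.4 gives the resulting necessary condition for realizability. For finite groups and oriented manifolds, the closed manifold problem up to weakly simple homotopy equivalence was solved by other methods in [7] and [8].

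Complete sets of splitting invariants are known in special situations. Sullivan [19] found them for simply connected manifolds, and Davis and Lück [4] for certain torus bundles over lens spaces. These results use families of submanifolds of various dimensions.

We call a hypersurface $Y\subset X$ *characteristic* if the following two conditions hold.

**(C1)** A simple homotopy equivalence $M\to X$ is homotopic to a homeomorphism if and only if it splits along $Y$.

**(C2)** For every $m$, the kernel of $\partial:L_m(\pi)\to LS_{m-2}(F)$ is $\sigma(H_m(X;\mathbb L))$.

In Section 3 we prove that **every closed topological manifold of dimension $n\ge6$ has a characteristic hypersurface** (Theorem 3.2). There is no restriction on $\pi$ or $w$. For the hypersurface we construct, the groups $LP_*(F)$ are the $\mathbb L$-homology of $X$, and the structure set of the pair $(X,Y)$ is trivial.

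In Section 4 we prove that **every closed smooth or PL manifold of dimension $n\ge6$ is the union of two compact aspherical manifolds along a characteristic hypersurface** (Theorem 4.1). The two sides are homotopy equivalent to nonpositively curved complexes of dimensions $\lfloor n/2\rfloor$ and $\lfloor (n-1)/2\rfloor$. For $n=3$ these would be the two graphs of a Heegaard splitting. The multisections of Rubinstein and Tillmann [17] are a different generalization, with about $n/2$ pieces.

In Section 5 we show that splitting obstructions along such hypersurfaces decide the closed manifold problem for every finitely presented group, and that one hypersurface suffices for a finite group. We also show that $X$ is determined up to homeomorphism by the analogue of a Heegaard diagram.

The proofs use Leary's form [14] of the Kan–Thurston theorem [11] and the theorem of Bartels and Lück [1]. Combining Kan–Thurston groups with an assembly conjecture is an idea of Block and Leary (see [14]). Handle exchange is the classical method of codimension one splitting ([21, §12], [2]), here used without injectivity of fundamental groups. The use of idempotent ideals in Lemma 4.7 is adapted from homology surgery (compare [9], [20]), and Lemma 4.9 uses Stallings' method of embedding up to homotopy type [18].

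## 2. Preliminaries and technical results

A map is *acyclic* if it is a homology isomorphism for all local coefficients on its target. Such a map is onto on fundamental groups. A group is *locally perfect* if every finite subset lies in a finitely generated perfect subgroup. A group generated by finitely generated perfect subgroups is locally perfect. We quote three theorems.

**Theorem 2.1** (Leary [14, Theorem A], with $TS$ the complex denoted there by $T_S^\tau$). *To each finite simplicial complex $S$ one can assign a finite locally CAT(0) complex $TS$ of the same dimension and an acyclic map $t:TS\to S$. The construction is natural for inclusions of subcomplexes and preserves unions and intersections.*

Thus $TS$ is aspherical, and $Ta$ is acyclic for every simplex $a$.

We use the following consequence of the Mayer–Vietoris and van Kampen theorems. Suppose a map is a union of acyclic maps between connected subcomplexes, taken from two covers that are closed under nonempty intersections and have the same intersection pattern. Then the map is acyclic, and its kernel on $\pi_1$ is normally generated by the kernels of the pieces. In particular, the kernel of $\pi_1TS\to\pi_1S$ is locally perfect.

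**Theorem 2.2** (Bartels–Lück [1]). *Let $Z$ be a finite connected locally CAT(0) complex and $\Gamma=\pi_1Z$. Then $Wh(\Gamma)=0$, and the assembly map $H_*(Z;\mathbb L)\to L_*(\Gamma)$ is an isomorphism for every orientation character.*

**Theorem 2.3** (Hausmann–Vogel [9]). *Let $Y$ be a closed connected PL manifold of dimension at least 5. Let $T\to Y$ be an acyclic map of finite complexes whose kernel on $\pi_1$ is locally perfect. Then there is a cobordism $V$ from $Y$ to a manifold $Y'$ such that $Y\subset V$ is a simple homotopy equivalence and the map $Y'\to V\simeq Y$ lifts to $T$ up to homotopy.*

**Definition.** A *model* of $X$ is a finite complex $K=K_A\cup K_B$ with a homotopy equivalence $t:K\to X$, subject to the following conditions:

- $K_0=K_A\cap K_B$ is connected and bicollared;
- $K_A$ and $K_B$ are homotopy equivalent to finite connected locally CAT(0) complexes;
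- $\Gamma_0=\pi_1K_0$ maps onto $\Gamma_A=\pi_1K_A$ and onto $\Gamma_B=\pi_1K_B$.

A *splitting over $K$* is a decomposition $X=A\cup_YB$ along a hypersurface, together with a homotopy inverse $f$ of $t$ which restricts to maps
$$f_A:A\to K_A,\qquad f_B:B\to K_B,\qquad f_Y:Y\to K_0 .$$

Splittings over $K$ exist by transversality [13].

Let $N_A,N_B\subset\Gamma_0$ be the kernels of the maps to $\Gamma_A,\Gamma_B$. Then $\pi=\Gamma_0/N_AN_B$. Write $\Lambda_0,\Lambda_A,\Lambda_B,\Lambda$ for the integral group rings of $\Gamma_0,\Gamma_A,\Gamma_B,\pi$. Let $I_A,I_B\subset\Lambda_0$ be the kernels of the maps to $\Lambda_A,\Lambda_B$.

The symbols $\pi_j(f_Y)$ and $H_j(f_Y)$ denote the relative groups of the map $f_Y$. Similarly, $\pi_j(f_A,f_Y)$ and $H_j(f_A,f_Y)$ denote those of the square $(A,Y)\to(K_A,K_0)$. Since $f$ is a homotopy equivalence,
$$H_j(f_Y;\Lambda)\xrightarrow{\ \cong\ }H_j(f_A;\Lambda)\oplus H_j(f_B;\Lambda).\tag{2.1}$$

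Let $Z\subset A$ be a compact polyhedron of dimension $d\le n-3$, and let $U$ be a regular neighborhood of $Y\cup Z$ in $A$. To *exchange* $Z$ is to pass to
$$A'=\overline{A\setminus U},\qquad B'=B\cup U,\qquad Y'=A'\cap B'.$$
By general position, the inclusions $A'\to A$ and $Y'\to U\simeq Y\cup Z$ are $(n-d-1)$-connected. Moreover,
$$B'\simeq B\cup Z,\qquad H_j(A,A')\cong H^{n-j}(Y\cup Z,Y)\tag{2.2}$$
with any local coefficients on $A$.

If $f|Z$ can be deformed in $K_A$ into $K_0$, relative to $Z\cap Y$, we can arrange that $f(U)\subset K_0$. The result is then again a splitting over $K$. This applies to an element of $\pi_{j+1}(f_A,f_Y)$ represented by an embedded $j$-disc. The roles of the two sides can be reversed. In the topological category we shall exchange only locally flat discs of dimension at most 2.

**Lemma 2.4.** *Over every model there is a splitting in which $A,B,Y$ are connected and $f_A,f_B,f_Y$ are isomorphisms on fundamental groups.*

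*Proof.* The pairs $(K_A,K_0)$ and $(K_B,K_0)$ are 1-connected, so any arc in one side with ends on $Y$ can be exchanged. After exchanging a point if necessary, $Y$ is nonempty. If $Y$ is disconnected, some component of a side has disconnected boundary. Exchanging an arc between two of its boundary components lowers the number of components of $Y$. So we may assume that $Y$, and hence $A$ and $B$, are connected.

Exchange arcs representing generators of $\pi_1A$, and then of $\pi_1B$. Now $G=\pi_1Y$ maps onto both groups. Denote the kernels by $R_A,R_B$, so that $G/R_AR_B=\pi$.

An arc in $A$ parallel to $Y$ can be exchanged using a deformation that represents any element of $\pi_2(K_A,K_0)$. This preserves the two surjections and adds to $R_A$ an element with any prescribed image in $N_A$. The same holds for $B$. Since $G\to\pi$ is onto and $\Gamma_0$ is finitely generated, finitely many such moves make $G\to\Gamma_0$ onto. Since $N_A$ and $N_B$ are finitely normally generated, finitely many more make $R_A\to N_A$ and $R_B\to N_B$ onto.

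Let $M,M_A,M_B$ be the kernels of $f_Y,f_A,f_B$ on fundamental groups. Then $M_A=M/(M\cap R_A)$ and $M_B=M/(M\cap R_B)$. Put
$$\overline M=M/(M\cap R_A)(M\cap R_B).$$
The group $R_AR_B$ contains $M$ and acts trivially on $\overline M$. Hence $\overline M$ is a $\Lambda$-module, and it is a common quotient of $M_A$ and $M_B$.

For a map that is onto on $\pi_1$, the relative group $H_2$, with coefficients in the group ring of the target, maps naturally onto the abelianized kernel. So for $j=2$ the three groups in (2.1) map compatibly onto $\overline M$. It follows that the diagonal $\overline M\to\overline M\oplus\overline M$ is onto, and therefore $\overline M=0$.

Thus $M$ is normally generated by finitely many loops, each of which bounds a disc in $A$ or in $B$. We take these discs embedded and disjoint. They can be exchanged, because $\pi_2(K_A,K_0)$ and $\pi_2(K_B,K_0)$ inject into $\Gamma_0$. The exchange kills $M$, and with it $M_A$ and $M_B$. ∎

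## 3. Surgery on a manifold with a characteristic hypersurface

**Proposition 3.1.** *Let $X=A\cup_YB$, with $Y$ connected, be a splitting over a model in which $K_0$ is also homotopy equivalent to a finite locally CAT(0) complex. Then $Y$ is characteristic.*

*Proof.* The normal bundle of $Y$ is trivial. Hence $\Sigma\mathbb LP(F)$ is the homotopy pushout of
$$\mathbb L(\pi_1A)\leftarrow\mathbb L(\pi_1Y)\to\mathbb L(\pi_1B).$$
The map $s$ is induced by the canonical map of this pushout to $\mathbb L(\pi)$, and $\sigma_1$ is induced by the three assembly maps ([15, §7.2], [16, §23], [10, (2.12)]).

The map $f$ sends this pushout to the corresponding one for $\Gamma_A,\Gamma_0,\Gamma_B$. By Theorem 2.2, the homotopy groups of the latter are $H_*(K;\mathbb L)\cong H_*(X;\mathbb L)$. Naturality of assembly therefore gives
$$\rho:LP_{m-1}(F)\to H_m(X;\mathbb L),\qquad \rho\sigma_1=\mathrm{id},\qquad\sigma\rho=s .\tag{3.1}$$
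So $s$ and $\sigma$ have the same image, which is (C2).

The cofiber of $\mathbf L_\bullet\to\mathbb L$ has homotopy only in degrees $\le0$. Hence
$$H_m(X;\mathbf L_\bullet)\to H_m(X;\mathbb L)\tag{3.2}$$
is bijective for $m>n$. For $m=n$ it is injective, with cokernel contained in $\mathbb Z$.

Let $y\in\mathcal S_{n+1}(X)$ satisfy $\theta y=0$. Its normal invariant is killed by $\sigma_1$, so it is zero by (3.1) and (3.2). Thus $y$ is the image of some $x\in L_{n+1}(\pi)$, and $\partial x=0$. By (C2) and (3.2), $x$ lies in $\sigma(H_{n+1}(X;\mathbf L_\bullet))$, so $y=0$. The $s$-cobordism theorem now gives (C1). ∎

**Theorem 3.2.** *Every closed connected topological manifold $X$ of dimension $n\ge6$ contains a connected separating characteristic hypersurface $Y$ for which*
$$\sigma_1:H_m(X;\mathbb L)\to LP_{m-1}(F)$$
*is an isomorphism for all $m$. The structure set of the pair $(X,Y)$ is trivial. The map $\theta:\mathcal S_{m+1}(X)\to LS_{m-1}(F)$ is an isomorphism for $m>n$. For $m=n$ it is injective, with cokernel contained in $\mathbb Z$.*

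*Proof.* Choose a finite simplicial complex $S\simeq X$, and put
$$P=\bigcup_a Ta\times Ta\subset TS\times TS,$$
where $a$ runs over the simplices of $S$. The two projections $P\to TS$ have a common section, so they are onto on $\pi_1$. Their double mapping cylinder is the union of the joins $Ta*Ta$. These joins are simply connected and acyclic, hence contractible, and they intersect as the simplices $a$ do. So the double mapping cylinder is homotopy equivalent to $S$.

Triangulate $P$ and replace it by $K_0=TP$. Since $TP\to P$ is acyclic, this changes neither the fundamental group of the double mapping cylinder nor its homology with local coefficients. We obtain a model of $X$ to which Proposition 3.1 applies.

Choose a splitting over it as in Lemma 2.4. Then $Y$ is characteristic. The map $\rho$ in (3.1) is now an isomorphism, and so is $\sigma_1$. The assertions about $\theta$ follow from (1.1) and (3.2).

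The structure set of the pair is the relative term between $\sigma_1$ in degree $n+1$ and $\sigma_1$ in degree $n$, both taken on $\mathbf L_\bullet$-homology [15, §7.2]. The first map is onto and the second is injective, so this term is zero. ∎

## 4. Splittings with aspherical sides

Throughout this section $k=\lfloor n/2\rfloor$ and $l=n-1-k$. Thus $k\ge3$ and $l\ge2$. We have $l=k-1$ for even $n$ and $l=k$ for odd $n$.

**Theorem 4.1.** *Let $X$ be a closed connected smooth or PL manifold of dimension $n\ge6$. Then $X=A\cup_YB$, where $Y$ is a connected smooth or PL hypersurface, respectively, such that:*

1. *$A$ and $B$ are aspherical, and are homotopy equivalent to finite locally CAT(0) complexes of dimensions $k$ and $l$;*
2. *$\pi_1Y$ maps onto $\pi_1A$ and onto $\pi_1B$;*
3. *$Y$ is characteristic.*

A two-sided locally flat PL hypersurface in a smooth manifold can be smoothed by the product structure theorem [13]. We therefore work in the PL category.

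We first construct a model of the right dimensions. We then exchange discs until each side has one nonzero reduced homology module in its universal cover, and finally cancel these two modules against each other.

**Lemma 4.2.** *There is a model of $X$ with the following properties.*

(a) *$K_A$ and $K_B$ are homotopy equivalent to finite locally CAT(0) complexes of dimensions $k$ and $l$. The groups $N_A$ and $N_B$ are locally perfect.*

(b) *The equivalence $t$ is simple. With coefficients in $\Lambda$, the pairs $(K_A,K_0)$ and $(K_B,K_0)$ satisfy simple Poincaré duality.*

(c) *$H_j(K_A,K_0;\Lambda_A)=0$ for $j\le l$, and cap product with the fundamental class*
$$H^k(K_A;\Lambda_A)\to H_{l+1}(K_A,K_0;\Lambda_A)$$
*is onto. The same holds with $(A,k,l)$ replaced by $(B,l,k)$.*

*Proof.* Triangulate $X$. In the barycentric subdivision let $A_0$ be the original $k$-skeleton and $B_0$ the dual $l$-skeleton. Every simplex of the subdivision is a join $a*b$ with $a\subset A_0$ and $b\subset B_0$, one of which may be empty. Hence $X$ is the double mapping cylinder of $A_0\leftarrow Y_0\to B_0$, where $Y_0=\bigcup a\times b$. Its two halves are regular neighborhoods of $A_0$ and $B_0$.

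Put
$$K_0=\bigcup Ta\times Tb\subset TA_0\times TB_0,$$
with the union taken over the same pairs $(a,b)$. Let $K_A$ and $K_B$ be the mapping cylinders of the two projections.

The induced map $t:K\to X$ is acyclic, and its kernel on $\pi_1$ is normally generated by the groups $\pi_1Ta$ and $\pi_1Tb$. These die in the simply connected joins $Ta*Tb\subset K$. So $t$ is a homotopy equivalence.

Over $\Lambda$, the mapping cones of $t$ and of its restrictions to $K_A,K_B,K_0$ are filtered by complexes induced from contractible based complexes over $\mathbb Z$. Their torsions therefore vanish. This proves (b).

For a simplex $a\subset A_0$, let $L_a$ be the union of all $b$ for which $a*b$ is a simplex. Let $\Delta$ be the smallest original simplex containing $a$, and $D(\Delta)$ its dual cell. Then $L_a$ is the $l$-skeleton of the sphere $\partial D(\Delta)$, which has dimension at least $l$. Thus $L_a$ is $(l-1)$-connected. The group $H_l(L_a)$ is generated by the $l$-spheres $L_{a'}$, where $a'\supset a$ has dimension $k$. For a simplex $b\subset B_0$, the corresponding complex is the $k$-skeleton of an original simplex of dimension greater than $k$, and it has the analogous properties. It suffices to treat $A$.

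Put $K_0'=\bigcup Ta\times b$. The map $K_0\to K_0'$ is acyclic, with kernel normally generated by the perfect groups $\pi_1Tb$. Let $e$ be an open cell of $TA_0$, and let $a$ be minimal with $e\subset Ta$. The part of $K_0'$ over $e$ is $e\times L_a$. So the mapping cylinder of $K_0'\to TA_0$ is built from $K_0'$ by attaching the $l$-connected pairs
$$(\bar e,\partial e)\times(CL_a,L_a).$$
Since $l\ge2$, we get $\pi_1K_0'\cong\Gamma_A$. This proves that $K$ is a model, and gives (a) and the vanishing in (c).

The same filtration shows that $H_{l+1}(K_A,K_0;\Lambda_A)$ is generated by the images of the groups
$$H_0(Ta;\Lambda_A)\otimes H_{l+1}(CL_a,L_a),\qquad\dim a=k .$$
For such $a$, the fundamental class restricts over $Ta\setminus T\partial a$ to $[Ta]\times[CL_a]$, where $[Ta]$ generates $H_k(Ta,T\partial a;\mathbb Z)$. Since $\dim Ta=k$, the coefficients of this cycle have greatest common divisor 1. Hence cap product with $[Ta]$ maps $H^k(Ta,T\partial a;\Lambda_A)$ onto $H_0(Ta;\Lambda_A)$. This proves the surjectivity in (c). ∎

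Fix this model. For $j\ge2$, call a splitting over $K$ *$j$-connected* if $f_A,f_B,f_Y$ are all $j$-connected. For such a splitting put $M=\pi_{j+1}(f_Y)$, a finitely generated $\Lambda_0$-module. Since $K_A$ and $K_B$ are aspherical, we have maps
$$\alpha:M\to\pi_{j+1}(f_A)=\pi_jA,\qquad \beta:M\to\pi_{j+1}(f_B)=\pi_jB .$$

**Lemma 4.3.** *Let the splitting be $j$-connected, where $2\le j\le l$.*

(i) *After exchanging finitely many $j$-discs, it is still $j$-connected, and $\alpha,\beta$ are onto.*

(ii) *If $\alpha,\beta$ are onto, then $M=\ker\alpha+\ker\beta$.*

(iii) *The map $\pi_{j+2}(f_A,f_Y)\to H_{j+2}(f_A,f_Y;\Lambda_A)$ is onto, and likewise for $B$.*

*Proof.* (i) Represent generators of $\pi_jA$ by embedded $j$-discs whose boundaries are small spheres in $Y$. Exchange them, using null-homotopies in $K_A$. The generators are now represented by spheres in $Y'$ that are null-homotopic in $K_0$.

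The only new generators of $\pi_j$ of the sides are these spheres in $B'$ and, if $n=2j+1$, the meridians of the discs in $A'$. The meridians also lie in $Y'$ and are null-homotopic in $K_0$. Repeat the construction for $B$.

(ii) The quotient $\overline M=M/(\ker\alpha+\ker\beta)$ is annihilated by $I_A$ and $I_B$. So it is a $\Lambda$-module, and a common quotient of $\pi_jA$ and $\pi_jB$. By (2.1) in degree $j+1$, the diagonal $\overline M\to\overline M\oplus\overline M$ is onto. Hence $\overline M=0$.

(iii) Compare the exact sequence
$$\pi_{j+2}(f_A)\to\pi_{j+2}(f_A,f_Y)\to M\xrightarrow{\alpha}\pi_{j+1}(f_A)$$
with its analogue in $\Lambda_A$-homology. On the first term the Hurewicz map is $\pi_{j+1}\widetilde A\to H_{j+1}\widetilde A$, which is onto because $\widetilde A$ is $(j-1)$-connected. On the third term it is the surjection $M\to\Lambda_A\otimes_{\Lambda_0}M$. On the fourth it is bijective. The four lemma applies. ∎

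In even dimension we also use the following standard fact. If $\pi_1Y$ maps onto the fundamental group of a side, then $k$-discs in that side with boundaries in $Y$ can be made embedded and disjoint, by pushing their double points off the boundary [21, §4].

**Lemma 4.4.** *There is an $l$-connected splitting over $K$ for which $\alpha,\beta$ are onto, $f_A$ is $k$-connected, and*
$$H_j(A,Y;\Lambda_A)=0\quad(j\le l),\qquad H_j(B,Y;\Lambda_B)=0\quad(j\le k).\tag{4.1}$$

*Proof.* Start with the splitting of Lemma 2.4. Then $\pi_2(f_A)=0$, so generators of $\pi_2(f_Y)$ lift to $\pi_3(f_A,f_Y)$. Exchanging the corresponding 2-discs gives a 2-connected splitting.

Suppose the splitting is $j$-connected with $j<l$. By Lemma 4.3(i),(ii), we may assume that $\alpha,\beta$ are onto and that $M$ has finitely many generators, each in $\ker\alpha$ or in $\ker\beta$. They lift to $\pi_{j+2}(f_A,f_Y)$ or to $\pi_{j+2}(f_B,f_Y)$. Since $2(j+1)<n$, the resulting discs can be taken embedded and disjoint. Exchanging them kills $M$, $\pi_jA$ and $\pi_jB$, so the new splitting is $(j+1)$-connected.

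We thus reach an $l$-connected splitting with $\alpha,\beta$ onto. For it, $H_j(f_A,f_Y;\Lambda_A)=0$ when $j\le l+1$. By Lemma 4.2(c), $H_j(A,Y;\Lambda_A)=0$ when $j\le l$. The same holds for $B$. This finishes the proof for odd $n$.

Let $n=2k$. Choose finitely many elements of $\pi_{k+1}(f_B,f_Y)$ whose discs generate $H_k(B,Y;\Lambda_B)$ and whose boundaries generate $\pi_lA$. The first condition can be met by Lemma 4.3(iii), since $H_k(K_B,K_0;\Lambda_B)=0$. The second can be met by Lemma 4.3(ii).

Embed these discs disjointly and exchange them. The splitting remains $l$-connected, and now $\pi_lA=0$ and $H_k(B,Y;\Lambda_B)=0$. The pair $(A,Y)$ acquires only cells of dimension $k$, so (4.1) holds. Finally, the cokernel of $\beta$ is $H_{l+1}(f_B,f_Y;\Lambda_B)$. It vanishes because $H_{l+1}(K_B,K_0;\Lambda_B)$ and $H_l(B,Y;\Lambda_B)$ do. ∎

Take such a splitting. By (4.1) and duality, $A$ has no cohomology above degree $k$ with any local coefficients, and $B$ has none above degree $l$. Hence the only reduced homology modules of their universal covers are
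$$P_A=\pi_kA=H_k\widetilde A,\qquad P_B=\pi_lB=H_l\widetilde B .$$
These modules are stably free, by [21, Lemma 2.3] applied to the chain complexes of $f_A$ and $f_B$.

To *stabilize* is to exchange a trivial $l$-disc in $A$. This replaces $Y$ by $Y\#(S^l\times S^k)$, preserves the conclusions of Lemma 4.4, and adds a free summand to each of $P_A$ and $P_B$. We may therefore assume that both are free.

Put $E=\pi_{l+2}(f_A,f_Y)$. The disc of an element of $E$ intersects $k$-cycles in $A$, which gives a map
$$\delta:E\to H_{l+1}(A,Y;\Lambda_A)\cong H^k(A;\Lambda_A)\to P_A^*.$$
Its boundary gives a map $\gamma:E\to M\xrightarrow{\beta}P_B$. Both maps are $\Lambda_0$-linear.

**Lemma 4.5.** *The map $\delta$ is onto. After stabilization there are $e_1,\dots,e_r\in E$ such that the $\delta e_i$ form a basis of $P_A^*$ and the $\gamma e_i$ form a basis of $P_B$.*

*Proof.* The map $H^k(A;\Lambda_A)\to P_A^*$ is onto, and its kernel is the image of $H^k(K_A;\Lambda_A)$. By Lemma 4.2(c), any element of $P_A^*$ can therefore be lifted to the kernel of
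$$H_{l+1}(A,Y;\Lambda_A)\to H_{l+1}(K_A,K_0;\Lambda_A).$$
By Lemma 4.3(iii), this kernel is the image of $E$. So $\delta$ is onto. The image of $E$ in $M$ is $\ker\alpha$, so $\gamma$ is onto by Lemma 4.3(ii).

Over $\Lambda$, the map $f_A$ is a degree one map of Poincaré pairs. Duality, excision and the vanishing of $H_*(f;\Lambda)$ give an isomorphism
$$\Theta:\ \Lambda\otimes P_A^*\ \cong\ H_{l+2}(f_A,f_Y;\Lambda)\ \xrightarrow{\cong}\ H_{l+1}(f_B;\Lambda)=\Lambda\otimes P_B .$$
It satisfies $\Theta(1\otimes\delta e)=1\otimes\gamma e$.

We claim that $\Theta$ has zero torsion in $Wh(\pi)$. Since $Wh(\Gamma_A)=Wh(\Gamma_B)=0$, the chain complexes $C(f_A)$ and $C(f_B)$ have zero torsion with respect to any bases of $P_A$ and $P_B$. By Lemma 4.2(b), the complex $C(f_A,f_Y;\Lambda)$ is simply equivalent to the shifted dual of $C(f_A;\Lambda)$. The sum formula for
$$0\to C(f_B;\Lambda)\to C(f;\Lambda)\to C(f_A,f_Y;\Lambda)\to0$$
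now gives $\tau(\Theta)=\pm\tau(f)=0$.

After stabilization, the matrix of $\Theta$ is therefore a product of elementary matrices and diagonal matrices with entries in $\pm\pi$. These lift to invertible matrices over $\Lambda_B$. So there are bases $p_i$ of $P_A^*$ and $p_i'$ of $P_B$ with $\Theta(1\otimes p_i)=1\otimes p_i'$.

Choose $e_i$ with $\delta e_i=p_i$. Then $p_i'-\gamma e_i$ lies in the kernel of $P_B\to\Lambda\otimes P_B$, which is $I_AP_B=\gamma(I_AE)$. Since $\delta(I_AE)=0$, we can correct $e_i$ by an element of $I_AE$. ∎

For odd $n$ the situation is symmetric, so the analogue of $\delta$ for the side $B$ is also onto.

**Lemma 4.6.** *Let $X=A\cup_YB$, where the only reduced homology modules of $\widetilde A$ and $\widetilde B$ are free modules $P_A$ in degree $k$ and $P_B$ in degree $l$. Let $D_1,\dots,D_r$ be singular $(l+1)$-discs in $A$ with boundaries in $Y$. Suppose that the boundaries form a basis of $P_B$ and that the intersection functionals of the discs form a basis of $P_A^*$.*

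*Suppose also that the complex obtained by attaching these discs to $Y$ maps by a homotopy equivalence into a polyhedron $Y\cup Z\subset A$, where $\dim Z\le n-3$. Then exchanging $Z$ makes both sides aspherical and preserves their fundamental groups.*

*Proof.* By (2.2), $B'$ is obtained from $B$, up to homotopy, by attaching cells along a basis of $P_B$. So $\widetilde{B'}$ is acyclic.

Also by (2.2), $H_*(A,A';\Lambda_A)$ is free of rank $r$ and concentrated in degree $k$. The map $P_A\to H_k(A,A';\Lambda_A)$ is given by intersection with the $D_i$, so it is an isomorphism. Hence $\widetilde{A'}$ is acyclic. The fundamental groups are unchanged because $l\ge2$ and $\dim Z\le n-3$. ∎

For even $n$, the discs of Lemma 4.5 can be made embedded and disjoint, and Lemma 4.6 applies at once. The next three lemmas treat odd $n$.

So let $n=2k+1$. The map $f$ is covered by a stable bundle map to $t^*\nu_X$. Elements of $M=\pi_{k+1}(f_Y)$ therefore determine framed immersions $S^k\to Y$. They carry Wall's intersection and self-intersection forms $\lambda,\mu$ over $\Lambda_0$ [21, Theorems 1.1 and 5.2].

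For a column $x=(x_i)$ of elements of $M$, a *Seifert matrix* is a matrix $q$ with
$$\lambda(x_i,x_j)=q_{ij}+(-1)^k\bar q_{ji},\qquad\mu(x_i)=[q_{ii}].$$
If $\phi$ is a matrix over $\Lambda_0$, then $\phi q\phi^*$ is a Seifert matrix of $\phi x$.

Elements of $\ker\alpha$ bound framed immersed discs in $A$. The double arcs of these discs show that $\lambda$ and $\mu$ vanish on $\ker\alpha$ over $\Lambda_A$, as in [21, Lemma 5.7]. So a column in $\ker\alpha$ has a Seifert matrix with entries in $I_A$.

If $x\in\ker\alpha$ is the boundary of $e\in E$, the value of $\delta e$ on $\alpha(m)$ is, up to a fixed sign, $\lambda(x,m)$ modulo $I_A$. Thus $\delta e$ depends only on $x$, and we denote it by $\delta x$. The same statements hold for $\ker\beta$.

**Lemma 4.7.** *After stabilization there is a column $x$ in $\ker\alpha$ such that $\delta x$ is a basis of $P_A^*$, $\beta x$ is a basis of $P_B$, and $x$ has a Seifert matrix that vanishes over*
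$$\overline\Lambda=\mathbb Z\big[\Gamma_0/[N_A,N_B]\big].$$

*Proof.* Let $x$ be the column of boundaries of the $e_i$, with Seifert matrix $q$ over $I_A$. By the surjectivity in Lemma 4.5 for the side $B$, there is a column $y$ in $\ker\beta$ with $\lambda(y,x)=1+h$, where $h$ has entries in $I_B$. Let $q'$ be a Seifert matrix of $y$ over $I_B$.

The column $x-qy$ lies in $\ker\alpha$ and has the same images as $x$ under $\delta$ and $\beta$. It has the Seifert matrix
$$q-q(1+h)+qq'q^*=-qh+qq'q^*.$$
We may therefore assume that $q$ has entries in $I_AI_B$.

In $\Gamma_0/[N_A,N_B]$ the images of $N_A$ and $N_B$ commute and are locally perfect. So they contain finitely generated perfect subgroups $H_A,H_B$ such that the entries of $q$ lie in $\overline\Lambda J$. Here $J=I(H_A)I(H_B)$ is the product of the augmentation ideals in $\mathbb Z[H_AH_B]$.

The ideal $J$ is finitely generated as a left ideal, by the products $(a-1)(b-1)$ with $a,b$ running over generators of $H_A,H_B$. Perfectness gives $I(H_A)^2=I(H_A)$ and $I(H_B)^2=I(H_B)$. Since the two subgroups commute, $J^2=J$. A column $g$ of generators of $J$ therefore satisfies $g=W_0g$ for some matrix $W_0$ over $J$.

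Take one copy of $g$ and of $W_0$ for each column of $q$, in block diagonal form, and lift to $\Lambda_0$. We obtain matrices $G,W$ over $I_AI_B$ and $C$ over $\Lambda_0$ with
$$q=CG,\qquad G=WG\qquad\text{over }\overline\Lambda.\tag{4.2}$$

Stabilize once for each row of $G$. This gives columns $u$ in $\ker\alpha$ and $v$ in $\ker\beta$ that form hyperbolic pairs orthogonal to $x$, with $\lambda(u,v)=1$. The column $(x+G^*v,\,u)$ lies in $\ker\alpha$ and maps to bases under $\delta$ and $\beta$, because $G^*$ has entries in $I_A\cap I_B$. Its Seifert matrix is the matrix $Q$ below:
$$Q=\begin{pmatrix}q&0\\G&0\end{pmatrix},\qquad\phi=\begin{pmatrix}1&-C\\0&1-W\end{pmatrix}.$$
The matrix $\phi$ is invertible over both $\Lambda_A$ and $\Lambda_B$. By (4.2), $\phi Q=0$ over $\overline\Lambda$. Applying $\phi$ to the column proves the lemma. ∎

From this point we no longer keep the map to $K$.

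**Lemma 4.8.** *Given finitely many elements of $[N_A,N_B]$ and finitely many immersed $k$-spheres in $Y$, there is an exchange with the following properties. The inclusions $A'\subset A$ and $B\subset B'$ are homotopy equivalences. The spheres move into $Y'$ along a collar. The group $\pi_1Y'$ is a quotient of $\Gamma_0$ by a subgroup of $[N_A,N_B]$ that contains the given elements.*

*Proof.* The given elements lie in the normal closure of $[H_A,H_B]$ for some finitely generated perfect subgroups $H_A\subset N_A$ and $H_B\subset N_B$.

Write generators $a_i$ of $H_A$ as products $w_i$ of commutators of words in the $a_i$. Let $Q_A$ be the presentation complex with relators $a_iw_i^{-1}$. Its Fox matrix $F_A$ is congruent to the identity modulo the augmentation ideal. Define $Q_B$ and $F_B$ in the same way.

Embed $L=Q_A\vee Q_B$ in $Y$, up to homotopy type. It misses the spheres because $k+2<2k$. The map $Q_A\to A$ is trivial on $\pi_1$, and $\pi_2A=0$, so it is null-homotopic. Hence $L\to A$ extends over $Q_A\times Q_B$.

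Relative to $L$, this product has 2-cells $a_i\times b_j$. It has two families of 3-cells, whose boundary matrices are, up to sign, $F_A\otimes1$ and $1\otimes F_B$. Form $Z$ from the 2-skeleton of the product by attaching 3-cells along the linear combinations with boundary matrix
$$F_A\otimes1+(1-F_A)\otimes F_B=1-(1-F_A)\otimes(1-F_B).$$
The complex $Z$ maps to $Q_A\times Q_B$, and so to $A$. Since $n\ge7$, we may embed it in $A$ by general position, with $Z\cap Y=L$.

The displayed matrix is the identity over both $\Lambda_A$ and $\Lambda_B$. Also $\pi_1(B\cup Z)=\Gamma_B$, because $H_B$ is trivial in $\Gamma_B$. So $(Z,L)$ is acyclic over both rings. By (2.2), exchanging $Z$ preserves the homotopy types of both sides. Finally, $\pi_1Y'=\pi_1(Y\cup Z)$ is the quotient of $\Gamma_0$ by the normal closure of $[H_A,H_B]$. ∎

**Lemma 4.9.** *Let $A$ be a compact connected PL manifold of dimension $2k+1\ge7$ with connected boundary $Y$. Assume that $\pi_1A$ is torsion-free, $\pi_1Y\to\pi_1A$ is onto, and $\pi_2A=0$. Suppose that finitely many disjoint embedded $k$-spheres in $Y$ are null-homotopic in $A$, and let $V$ be obtained by attaching $(k+1)$-discs to $Y$ along them. Then $Y\subset A$ extends to a homotopy equivalence from $V$ to a polyhedron $Y\cup Z\subset A$ with $\dim Z\le k+1$.*

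*Proof.* Map the discs into $A$ in general position, and call the map $g:V\to A$. There are no triple points, and the singular set is a graph $S$ in the interiors of the discs. Since $S\to V$ is null-homotopic,
$$g(V)\simeq V\vee C,$$
where $C$ is the 2-dimensional mapping cone of $S\to g(S)$.

The group $\pi_1C$ has one generator for each double vertex of $g(S)$, and one relator of length at most 2 for each double edge. Hence it is a free product of copies of $\mathbb Z$ and $\mathbb Z/2$. Its map to the torsion-free group $\pi_1A$ factors through a free group, and so lifts to $\pi_1Y$.

Since $\pi_2A=0$, the map $C\to A$ is homotopic to a map into $Y$. Attach this based homotopy to $g(V)$. The result is homotopy equivalent to $V$, and the new cells have dimension at most 3.

Put the new cells in general position. If $k\ge4$, their interiors are embedded, disjoint, and miss $g(V)$, so we are done. If $k=3$, they may meet $g(V)$ in finitely many points. Each such point adds a wedge summand $S^1$. Cancel it by a 2-cell which deforms that circle into $Y$. These 2-cells can be embedded with interiors disjoint from everything else, since $2+4<7$. ∎

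*Proof of Theorem 4.1.* We first obtain (1) and (2). For even $n$, Lemmas 4.4–4.6 give them.

For odd $n$, take the immersed spheres $x_i$ of Lemma 4.7. Take also spheres $z_j$ in $Y$ that map to a basis of $P_A$. The Seifert matrix of $x$ vanishes after killing finitely many elements of $[N_A,N_B]$. Apply Lemma 4.8 to these elements and to the spheres $x_i,z_j$.

Now $\lambda$ and $\mu$ vanish on the $x_i$ over the group ring of the new hypersurface. By the Whitney trick, the $x_i$ are homotopic to disjoint embedded spheres. They are still null-homotopic in $A$ and still form a basis of $P_B$. The matrix $\lambda(x_i,z_j)$ is still invertible over $\Lambda_A$. Lemmas 4.9 and 4.6 now make both sides aspherical.

In both cases $A\simeq K_A$ and $B\simeq K_B$, the hypersurface is connected, and its fundamental group maps onto those of the sides.

It remains to obtain (3). Triangulate $Y$, and apply Theorem 2.3 to $TY\to Y$. We get a cobordism $V$ from $Y$ to $Y'$. By duality, $Y'\to V$ is a homology equivalence over $\mathbb Z[\pi_1Y]$ with zero torsion. In particular, $Y'$ is connected and $\pi_1Y'\to\pi_1V$ is onto. It follows that the double $V\cup_{Y'}V$ is an $s$-cobordism, and hence a product. Therefore
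$$X\cong(A\cup V)\cup_{Y'}(V\cup B).$$
The new sides are homotopy equivalent to $A$ and $B$, so (1) and (2) persist.

The double mapping cylinder of $A\leftarrow TY\to B$ is a model of $X$, because $TY\to Y$ is acyclic. The lift $Y'\to TY$ makes the displayed decomposition a splitting over this model. By Proposition 3.1, $Y'$ is characteristic. ∎

**Remark 4.10.** The sum $k+l=n-1$ cannot be lowered in general. If the sides have homotopy dimensions $k'$ and $l'$, duality gives $H_j(X;\mathbb Z/2)=0$ for $l'<j<n-k'$. For $X=\mathbb RP^n$ this forces $k'+l'\ge n-1$.

## 5. Application to the closed manifold surgery problem

Let $\pi$ be a finitely presented group with orientation character $w$. Call $x\in L_m(\pi)$ *realizable* if it is the obstruction of a normal map of closed manifolds over $(\pi,w)$, in some dimension congruent to $m$ modulo 4. A *characteristic pair for $(\pi,w)$* is a closed manifold $X$ with these fundamental group data, together with a characteristic hypersurface $Y$.

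**Theorem 5.1.** *An element $x\in L_m(\pi)$ is realizable if and only if $\partial x=0$ for some characteristic pair for $(\pi,w)$.*

*If the groups $L_*(\pi)$ are finitely generated, in particular if $\pi$ is finite, one pair serves for all $m$ and all $x$. For this pair the realizable elements are exactly the kernel of*
$$\partial:L_m(\pi)\to LS_{m-2}(F).$$

*Proof.* Suppose that $\partial x=0$ for a characteristic pair $(X^n,Y)$. Choose $r\ge2$ with $n+r\equiv m\pmod4$. By (C2) and (3.2), $x$ comes from $H_{n+r}(X;\mathbf L_\bullet)$. This is the group of normal invariants of $X\times D^r$ relative to the boundary. So $x$ is realized by a normal map to $X\times S^r$.

Conversely, a realizable $x$ lies in the image of $H_m(B\pi;\mathbb L)$. It therefore comes from $H_m(Z;\mathbb L)$ for some finite complex $Z$ with $\pi_1Z=\pi$. Let $X$ be the boundary of a thickening of $Z$ of large dimension, with first Stiefel–Whitney class $w$. Then $\pi_1X=\pi$, and $Z\to B\pi$ factors through $X$. Choose $Y\subset X$ by Theorem 3.2. By (C2), $\partial x=0$.

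If the groups $L_*(\pi)$ are finitely generated, one complex $Z$ carries the whole image of $H_*(B\pi;\mathbb L)$ in all four degrees. ∎

Theorem 5.1 thus gives a necessary and sufficient condition in the setting of [10, Theorem 4.4]. The Browder–Livesay filtrations are replaced by one two-sided hypersurface. Some such change is needed, since a group without subgroups of index 2 has no Browder–Livesay invariants at all.

For a splitting $X=A\cup_YB$, define its *diagram* to be the manifold $Y$ together with the kernels of $\pi_1Y\to\pi_1A$ and $\pi_1Y\to\pi_1B$.

**Corollary 5.2.** *Let $X=A\cup_YB$ be as in Theorem 4.1. Let $X'=A'\cup_YB'$ be a closed topological manifold with aspherical sides, such that $\pi_1Y$ maps onto the fundamental group of each side and the diagram is the same. Then $X'$ is homeomorphic to $X$ by a homeomorphism that is the identity on $Y$.*

*Proof.* Since the sides are aspherical and the kernels agree, the identity of $Y$ extends to homotopy equivalences $A'\to A$ and $B'\to B$. By Theorem 2.2 and the surgery exact sequence, the structure sets of $A$ and $B$ relative to the boundary are trivial. So both maps are homotopic, relative to $Y$, to homeomorphisms. ∎

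**Remark 5.3.** We do not claim that $Y$ itself is aspherical. Our arguments do not cover dimensions 4 and 5, and Theorem 4.1 uses a PL triangulation. Theorem 5.1 provides a complete invariant but does not list the realizable elements explicitly.

## References

1. A. Bartels and W. Lück, *The Borel Conjecture for hyperbolic and CAT(0)-groups*, Ann. of Math. 175 (2012), 631–689.
2. S. E. Cappell, *A splitting theorem for manifolds*, Invent. Math. 33 (1976), 69–170.
3. S. E. Cappell and J. L. Shaneson, *Pseudo-free actions I*, Lecture Notes in Math. 763 (1979), 395–447.
4. J. F. Davis and W. Lück, *Manifolds homotopy equivalent to certain torus bundles over lens spaces*, arXiv:1907.03345.
5. I. Hambleton, *Projective surgery obstructions on closed manifolds*, Lecture Notes in Math. 967 (1982), 101–131.
6. I. Hambleton and A. F. Kharshiladze, *A spectral sequence in surgery theory*, Mat. Sb. 183 (1992), 3–14.
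7. I. Hambleton, R. J. Milgram, L. Taylor and B. Williams, *Surgery with finite fundamental group*, Proc. London Math. Soc. 56 (1988), 349–379.
8. I. Hambleton and Ö. Ünlü, *Closed manifold surgery obstructions and the Oozing Conjecture*, arXiv:2602.05003.
9. J.-C. Hausmann and P. Vogel, *The plus construction and lifting maps from high dimensional manifolds*, Proc. Sympos. Pure Math. 32, Part 1 (1978), 67–76.
10. R. Jimenez, Yu. V. Muranov and D. Repovš, *Surgery spectral sequence and stratified manifolds*, arXiv:math/0608729.
11. D. M. Kan and W. P. Thurston, *Every connected space has the homology of a $K(\pi,1)$*, Topology 15 (1976), 253–258.
12. A. F. Kharshiladze, *Surgery on manifolds with finite fundamental groups*, Russian Math. Surveys 42 (1987), no. 4, 65–103.
13. R. C. Kirby and L. C. Siebenmann, *Foundational Essays on Topological Manifolds, Smoothings, and Triangulations*, Princeton Univ. Press, 1977.
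14. I. J. Leary, *A metric Kan–Thurston theorem*, J. Topol. 6 (2013), 251–284.
15. A. A. Ranicki, *Exact Sequences in the Algebraic Theory of Surgery*, Princeton Univ. Press, 1981.
16. A. A. Ranicki, *Algebraic L-theory and Topological Manifolds*, Cambridge Univ. Press, 1992.
17. J. H. Rubinstein and S. Tillmann, *Multisections of piecewise linear manifolds*, arXiv:1602.03279.
18. J. R. Stallings, *The embedding of homotopy types into manifolds*, mimeographed notes, Princeton, 1965.
19. D. Sullivan, *Triangulating and smoothing homotopy equivalences and homeomorphisms*, in The Hauptvermutung Book, Kluwer, 1996.
20. P. Vogel, *On the obstruction group in homology surgery*, Publ. Math. IHÉS 55 (1982), 165–206.
21. C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., Amer. Math. Soc., 1999.
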